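# Concentration of Lipschitz kernel matrices, one entry at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amini and Razaee proved a dimension-free concentration inequality for Lipschitz kernel matrices. We show that it follows in a few lines from the fact that each single entry is sub-Gaussian. The entries along a cyclic antidiagonal are independent, up to symmetry, and Hölder's inequality combines the $n$ antidiagonals. The proof is self-contained. It bounds the Frobenius norm and gives the optimal exponent for all the distributions in the theorem.

## 1. The theorem and what is new

Write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. Let $K:\mathbb R^d\times\mathbb R^d\to\mathbb R$ be symmetric and satisfy

$$|K(x,y)-K(x',y')|\le L\,(|x-x'|+|y-y'|). \tag{1}$$

Let $X_i=\mu_i+A_iW_i$, $1\le i\le n$, be independent random vectors in $\mathbb R^d$, where $\mu_i$ and the $d\times d$ matrix $A_i$ are deterministic. Put $\Sigma_i=A_iA_i^{T}$ and $\sigma=\max_i\|\Sigma_i\|^{1/2}=\max_i\|A_i\|$. Fix $\omega>0$. Each $W_i$ is of one of the following types, which may vary with $i$.

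- **(a)** Its coordinates are $\phi_k(g_k)$, where the $g_k$ are independent standard normals and the $\phi_k$ are $\omega$-Lipschitz.
- **(b)** Its coordinates are independent, and each is supported on an interval on which it has a density at least $1/\omega$.
- **(c)** It has a density $e^{-V}$ on $\mathbb R^d$ with $\nabla^2V\succeq\omega^{-2}I$.

These are the classes $\mathrm{LC}(\mu_i,\Sigma_i,\omega)$ of [1], without the normalization of means and covariances, which we do not need. The word "interval" in (b) is not stated in [1]. The proof there uses it, and the theorem is false without it (Section 4).

Let $\Delta$ be the $n\times n$ matrix with entries

$$\Delta_{ij}=K(X_i,X_j)-\mathbb E K(X_i,X_j).$$

**Theorem A (Amini–Razaee [1, Theorem 1]).** *There is a universal $c>0$ such that for all $t\ge0$,*

$$\mathbb P\Big(\|\Delta\|>2L\omega\sigma\big(c^{-1/2}n+\sqrt n\,t\big)\Big)\le e^{-ct^2}.$$

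*If all the $X_i$ are Gaussian, one can take $c=1/2$.*

We prove the following.

**Theorem B.** *For all $t\ge 0$,*

$$\mathbb P\Big(\|\Delta\|_F>2L\omega\sigma\big(\sqrt{n(n+1)/2}+\sqrt n\,t\big)\Big)\le e^{-t^2/2}.$$

Since $\|\Delta\|\le\|\Delta\|_F$ and $\sqrt{n(n+1)/2}\le n$, this gives Theorem A with $c=1/2$ in all three cases.

### Previous work

The proof in [1] is the only one I know. It has three steps.

1. A lemma credited to Rudelson shows that $\|\Delta\|$ is a Lipschitz function of the whole sample.
2. Concentration of measure in $\mathbb R^{nd}$, quoted separately for Gaussian and for strongly log-concave laws, controls $\|\Delta\|-\mathbb E\|\Delta\|$.
3. Concentration is applied again to show that each entry is sub-Gaussian. Integrating these tails bounds the variances of the entries, and hence $\mathbb E\|\Delta\|$.

Related results do not give Theorem A. El Karoui [3] proved an earlier mean-square Frobenius bound, which is not dimension-free. Kasiviswanathan and Rudelson [9] bounded the norms of polynomial and Gaussian kernel matrices using entrywise estimates. Kaushik, Romberg and Muthukumar [10] bound the expected norm for general kernels and i.i.d. data, with logarithmic factors, by decoupling and the noncommutative Khintchine inequality.

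### What is new

**The entrywise estimate that opens step 3 already implies the whole theorem.** Steps 1 and 2, the variance computation and the bound on the expected norm are all replaced by Lemma 1 below. Its proof uses one Gaussian integral, Hölder's inequality and Markov's inequality.

A union bound over the entries would not suffice: it gives order $n\sqrt{\log n}+nt$ instead of $n+\sqrt n\,t$. We avoid this loss by treating $\|\Delta\|_F^2$ as a U-statistic with diagonal terms.

The tools are classical. Splitting a U-statistic into sums of independent terms is due to Hoeffding [6] and was developed by Janson [8]. The resulting form of Hölder's inequality is also a case of Finner's [4]. Linearizing a square with an auxiliary Gaussian is standard; see, for example, [7]. The contribution here is the proof of Theorem A by these means. The sharper constants are a by-product.

## 2. The proof

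Call a real random variable $Y$ *1-sub-Gaussian* if $\mathbb Ee^{uY}\le e^{u^2/2}$ for all $u\in\mathbb R$.

**Lemma 1.** *Let $Z_1,\dots,Z_n$ be independent. For $1\le i\le j\le n$, let $Y_{ij}$ be a 1-sub-Gaussian function of $(Z_i,Z_j)$. Put*

$$S=\frac1n\sum_{i\le j}Y_{ij}^2,\qquad m=\frac{n+1}2 .$$

*Then $\mathbb P(\sqrt S>\sqrt m+t)\le e^{-t^2/2}$ for all $t\ge0$.*

*Proof.* Let $0\le\lambda<1$, and let $g$ be a standard normal independent of the $Z_i$. Then

$$\mathbb Ee^{\lambda Y_{ij}^2/2}=\mathbb Ee^{\sqrt\lambda\,gY_{ij}}\le\mathbb Ee^{\lambda g^2/2}=(1-\lambda)^{-1/2}. \tag{2}$$

Sort the $nm$ pairs $i\le j$ into classes $M_1,\dots,M_n$ according to the value of $i+j$ modulo $n$. Within a class each index determines its partner. So distinct pairs in a class share no index, and their variables $Y_{ij}$ are independent. By Hölder's inequality with $n$ equal exponents, followed by independence and (2),

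$$\mathbb Ee^{\lambda S/2}\le\prod_{s=1}^n\Big(\mathbb E\prod_{(i,j)\in M_s}e^{\lambda Y_{ij}^2/2}\Big)^{1/n}\le\prod_{s=1}^n(1-\lambda)^{-|M_s|/(2n)}=(1-\lambda)^{-m/2}. \tag{3}$$

Take $\lambda=t/(\sqrt m+t)$, so that $(1-\lambda)^{-1}=1+t/\sqrt m\le e^{t/\sqrt m}$. Markov's inequality gives

$$\mathbb P\big(S>(\sqrt m+t)^2\big)\le e^{-t(\sqrt m+t)/2}\,e^{t\sqrt m/2}=e^{-t^2/2}.\qquad\square$$

To treat one entry we use the classical scalar concentration bound. Call a random vector in $\mathbb R^k$ *1-log-concave* if it has a density $e^{-U}$, where $U:\mathbb R^k\to\mathbb R$ and $U(z)-|z|^2/2$ is convex. A standard Gaussian vector is 1-log-concave. So is a pair of independent 1-log-concave vectors, since the potentials add.

**Lemma 2 (classical).** *If $Z$ is 1-log-concave, $h$ is $\ell$-Lipschitz and $\mathbb Eh(Z)=0$, then $\mathbb Ee^{h(Z)}\le e^{\ell^2/2}$. In particular, a centered 1-Lipschitz function of $Z$ is 1-sub-Gaussian.*

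This is the Laplace-transform form of the concentration results quoted in [1]. We prove it in Section 3.

**Proof of Theorem B.** Put $\rho=\omega\sigma$. We may assume $L\rho>0$, since otherwise $\Delta=0$.

Each $W_i$ has the law of an $\omega$-Lipschitz image of a 1-log-concave vector:

- In case (a), apply the $\phi_k$ coordinatewise to a standard Gaussian vector.
- In case (b), the distribution function $F_k$ of the $k$th coordinate grows at rate at least $1/\omega$ on its interval, so $F_k^{-1}$ is $\omega$-Lipschitz on $(0,1)$. This is therefore case (a) with $\phi_k=F_k^{-1}\circ\Phi$, where $\Phi$ is the standard normal distribution function.
- In case (c), $W_i/\omega$ is itself 1-log-concave.

So we may take $X_i=T_i(Z_i)$, with the $Z_i$ independent and 1-log-concave and each $T_i$ $\rho$-Lipschitz.

By (1), $\Delta_{ii}$ is a $2L\rho$-Lipschitz function of $Z_i$. For $i<j$, (1) and Cauchy–Schwarz show that $\Delta_{ij}$ is a $\sqrt2L\rho$-Lipschitz function of $(Z_i,Z_j)$. By Lemma 2, the variables

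$$Y_{ii}=\frac{\Delta_{ii}}{2L\rho},\qquad Y_{ij}=\frac{\sqrt2\,\Delta_{ij}}{2L\rho}\quad(i<j)$$

are 1-sub-Gaussian. Since $\Delta$ is symmetric, $\|\Delta\|_F=2L\rho\sqrt{nS}$, with $S$ as in Lemma 1. That lemma is now the claimed bound. $\square$

## 3. Proof of the classical scalar bound

Every proof of Theorem A needs some form of Lemma 2. Indeed, for $n=1$ and $K(x,y)=h(x)+h(y)$, the theorem is a Gaussian tail bound for an arbitrary Lipschitz function $h(X_1)$.

Nothing in this section is new. It is included so that the proof rests on no quoted concentration result. The argument follows Maurey [11] and Bobkov–Ledoux [2], and starts from the standard transport proof of the Prékopa–Leindler inequality (see [5]).

**Prékopa–Leindler inequality.** *Let $a,b>0$ with $a+b=1$. Let $F,G,H$ be positive continuous functions on $\mathbb R^k$ that are $O(e^{-|x|^2/4})$. If $H(ax+by)\ge F(x)^aG(y)^b$ for all $x,y$, then $\int H\ge(\int F)^a(\int G)^b$.*

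*Proof.* For $k=1$, let $x(r)$ and $y(r)$, $0<r<1$, be the quantile functions of the densities $F/\int F$ and $G/\int G$. They are increasing $C^1$ bijections onto $\mathbb R$, with $F(x)x'=\int F$ and $G(y)y'=\int G$. By substitution and the weighted AM–GM inequality,

$$\int H=\int_0^1H(ax+by)(ax'+by')\,dr\ge\int_0^1\big(F(x)x'\big)^a\big(G(y)y'\big)^b\,dr=\Big(\int F\Big)^a\Big(\int G\Big)^b.$$

For $k>1$, integrate out the last coordinate. The resulting functions on $\mathbb R^{k-1}$ are positive and continuous, with the same decay. By the case $k=1$ they satisfy the pointwise hypothesis, so induction applies. $\square$

**Proof of Lemma 2.** Let $a,b>0$ with $a+b=1$. The assumptions on $h$ and $U$ give

$$h(x)-h(y)\le\frac{\ell^2}2+\frac{|x-y|^2}2,\qquad U(ax+by)\le aU(x)+bU(y)-\frac{ab}2|x-y|^2 .$$

Hence the functions

$$F=e^{bh-U},\qquad G=e^{-ah-U},\qquad H=e^{ab\ell^2/2-U}$$

satisfy $H(ax+by)\ge F(x)^aG(y)^b$. They have the required continuity and decay, because the convex function $U(z)-|z|^2/2$ is continuous and lies above an affine function. Therefore

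$$\big(\mathbb Ee^{bh(Z)}\big)^a\,\big(\mathbb Ee^{-ah(Z)}\big)^b\le e^{ab\ell^2/2}.$$

The second factor is at least $1$ by Jensen's inequality, so $\mathbb Ee^{bh(Z)}\le e^{b\ell^2/2}$. Let $b\uparrow1$ and use Fatou's lemma. For the last assertion, apply this bound to $uh$, $u\in\mathbb R$. $\square$

## 4. Remarks

These remarks are not used in the proof.

**The constants are sharp.** Take $d=1$, $K(x,y)=x+y$ and standard normal $X_i$, so that $L=\omega=\sigma=1$. Then

$$\|\Delta\|_F^2=2n\sum_iX_i^2+2\Big(\sum_iX_i\Big)^2 .$$

Its mean is $2n(n+1)$, exactly the square of the threshold in Theorem B at $t=0$. Also $\|\Delta\|_F/n\to\sqrt2$ almost surely, so the leading constant is optimal for the Frobenius norm.

Testing $\Delta$ on the all-ones vector gives $\|\Delta\|\ge2|\sum_iX_i|$, which has the law of $2\sqrt n\,|g|$ for a standard normal $g$. Letting $t\to\infty$ shows that no $c>1/2$ is possible in Theorem A.

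**The support in (b) cannot be arbitrary.** Let $d=1$ and $0<\delta\le1/4$. Let each $X_i=W_i$ be uniform on the union of the two intervals of radius $\delta$ centered at $\pm\sqrt{1-\delta^2/3}$. This law has mean $0$, variance $1$ and density $1/(4\delta)$ on its support. If gaps were allowed, we could take $\omega=4\delta$.

For $K(x,y)=x+y$ we have $\|\Delta\|\ge|\Delta_{11}|=2|X_1|\ge1$ almost surely. Yet for fixed $c$, $n$ and $t>0$, the threshold in Theorem A tends to $0$ with $\delta$, so the theorem would fail. The proof in [1] uses that the quantile function is Lipschitz, which forces the support to be an interval.

**Dependent data.** A remark in [1] extends Theorem A to dependent $W_i$ whose concatenation $W\in\mathbb R^{nd}$ has Gaussian concentration for Lipschitz functions. Our argument covers this too.

Suppose $Z=W/\omega$ satisfies the conclusion of Lemma 2. The variables $Y_{ij}$ in a class $M_s$ are 1-Lipschitz functions of disjoint blocks of $Z$. By Cauchy–Schwarz, $\sum_{M_s}u_{ij}Y_{ij}$ is then $|u|$-Lipschitz for every $u\in\mathbb R^{M_s}$. Repeating (2) with a standard Gaussian vector $g\in\mathbb R^{M_s}$ gives

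$$\mathbb E\prod_{(i,j)\in M_s}e^{\lambda Y_{ij}^2/2}\le(1-\lambda)^{-|M_s|/2}.$$

This is all that (3) needs, so Theorem B holds unchanged. The tail form of the hypothesis used in [1] implies this Laplace form at the cost of an absolute constant [12, Proposition 2.5.2].
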